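# Changing the nef partition of a toric Landau–Ginzburg model by solving one linear system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prince proved that the Givental/Hori–Vafa mirrors given by two nef partitions of the same Fano toric complete intersection are related by a volume preserving birational map. We give a self-contained proof of about one page. The map and its inverse come from linear systems, and the volume identity follows because two conjugate matrices have the same determinant. The proof also determines a sign that is missing from the original statement and cannot always be removed.

## 1. The theorem

Let $N\cong\mathbb Z^n$ be a lattice with dual $M$. Let $T=\operatorname{Spec}\mathbb C[N]$, with volume form $\omega=d\log z_1\wedge\dots\wedge d\log z_n$. Fix vectors $v_1,\dots,v_R\in N$ and two partitions $(S_i)_{i\in I}$ and $(S'_i)_{i\in I}$ of $\{1,\dots,R\}$, where $I=\{1,\dots,c+1\}$. Put

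$$
W=\sum_{k=1}^R z^{v_k},\qquad G_i=\sum_{k\in S_i}z^{v_k},\qquad G'_i=\sum_{k\in S'_i}z^{v_k}.
$$

We make two assumptions.

* **(H1)** The vectors $v_k$ generate $N_{\mathbb R}$ as a convex cone.
* **(H2)** For each $i\in I$ there is $w_i\in M$ with $\langle w_i,v_k\rangle=1_{S_i}(k)-1_{S'_i}(k)$ for all $k$. Here $1_S$ is the indicator function of $S$.

**Theorem 1.** *Assume (H1) and (H2), and let $r$ be the dimension of the span of the $w_i$. There is a birational map $\varphi\colon T\dashrightarrow T$ such that*

$$
\varphi^*G_i=G'_i\quad(i\in I),\qquad \varphi^*W=W,\qquad \varphi^*\omega=(-1)^r\omega .
$$

In the setting of Prince's theorem [P, Theorem 1.1], the $v_k$ are the ray generators of a toric Fano manifold $Y$, with toric divisors $D_k$. The two partitions are nef partitions for the same line bundles $L_1,\dots,L_c$, so

$$
\sum_{k\in S_i}D_k\;\sim\; L_i\;\sim\;\sum_{k\in S'_i}D_k\qquad(1\le i\le c).
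$$

Then (H1) holds because the fan of $Y$ is complete. The exact sequence $M\to\mathbb Z^R\to\operatorname{Pic}Y$ gives $w_1,\dots,w_c$, and $w_{c+1}=-(w_1+\dots+w_c)$ completes (H2). So Theorem 1 covers every case of Prince's theorem. Smoothness, nefness and ampleness are not needed.

**The sign.** The form $\omega$ depends, up to sign, on an ordered basis of $N$. If the source and target tori are oriented suitably, Theorem 1 gives exactly $\varphi^*\omega_{\rm target}=\omega_{\rm source}$. The identity $\varphi^*\omega=\omega$ in [P] has to be read in this way. With the same orientation on both sides it is false for $Y=\mathbb P^1$, and the map constructed in [P] has the same sign $(-1)^r$ as ours. Both facts are proved in §3.

### Previous work

Doran and Harder [DH, Theorem 2.24] compared the Laurent polynomial mirrors obtained from a single nef partition. The comparison for different nef partitions was stated in [CKP, Theorem 5.1] and proved in [P]. Prince's proof is the only one I know, and recent papers still refer to it for the result [Q], [E, Remark 1.5].

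That proof splits $I$ into the components of a graph and constructs lattice reflections from paths in the graph. It then defines two chains of mutations recursively. A double induction describes every term of the intermediate polynomials by so-called hilly sequences, and the two chains are matched by reversing these sequences.

For Batyrev–Borisov mirrors of Calabi–Yau complete intersections, the analogous birationality was proved by Li [L] under additional hypotheses and by Clarke [C] in general. Their theorems compare the complete intersections themselves and do not include the identity for $\omega$. Prince suggested looking for a direct relation between their methods and his.

### What is new

The contribution is the proof in §2. It uses no induction, graph, mutation or enumeration of terms, and it treats all codimensions at once.

Three ingredients are borrowed:

* The vectors $w_i$ are those of [P].
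* Comparing the left and right null vectors of a matrix is Li's idea. The matrix $A$ below is the analogue of Clarke's matrix [C, §3.2].
* The base point $z_0$ is Galkin's conifold point [G].

No result of these papers is assumed. The construction was also suggested by time reversal of Markov chains [K].

The new observation is (2) below: *the matrices of the two linear systems are Jacobian matrices of the functions $G_i$ and $G'_i$.* This shows that the systems are consistent. It shows that they are nondegenerate, where Clarke uses graph connectivity and the Perron–Frobenius theorem. It also gives the volume identity.

Sections 3 and 4 are supplements and are not used in the proof of Theorem 1.

## 2. Proof of Theorem 1

Let $x\in(\mathbb C^*)^I$ act on $T$, and define invariant vector fields $\partial_l$ for $l\in I$, by

$$
(x\cdot z)^v=z^v\prod_{l\in I}x_l^{-\langle w_l,v\rangle},\qquad \partial_l z^v=\langle w_l,v\rangle z^v .
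$$

Let $A$ be the $I\times I$ matrix with entries

$$
a_{ij}=\sum_{k\in S_i\cap S'_j}z^{v_k}.
$$

Its row sums are the $G_i$ and its column sums are the $G'_j$. By (H2),

$$
a_{ij}(x\cdot z)=x_i^{-1}a_{ij}(z)\,x_j,\qquad \partial_l a_{ij}=(\delta_{li}-\delta_{lj})\,a_{ij}. \tag{1}
$$

Put $P=\operatorname{diag}(G_i)-A$ and $Q=\operatorname{diag}(G'_i)-A$. Writing $\mathbf 1$ for the all-ones column vector, we have $P\mathbf 1=0$ and $\mathbf 1^{\mathsf T}Q=0$. Summing the second identity in (1) over a row or a column gives

$$
P_{ij}=\partial_jG_i,\qquad Q_{ij}=-\partial_iG'_j. \tag{2}
$$

Summing the first over a row gives $G_i(x\cdot z)=(A(z)x)_i/x_i$. Hence

$$
G_i(x\cdot z)=G'_i(z)\ \text{ for all } i\quad\Longleftrightarrow\quad Q(z)\,x=0. \tag{3}
$$

Choose $J\subset I$ such that $(w_j)_{j\in J}$ is a basis of the real span of the $w_i$, so that $|J|=r$. Write $P_J$ and $Q_J$ for the $J\times J$ submatrices.

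**Step 1: a point where $Q_J$ is invertible.** Parametrize the positive real points of $T$ by $z^v=e^{\langle m,v\rangle}$ with $m\in M_{\mathbb R}$. Then $\partial_i$ is the derivative in the direction $w_i$. By (H1), every nonzero element of $M_{\mathbb R}$ is positive on some $v_k$. So $W=\sum_k e^{\langle m,v_k\rangle}$ tends to infinity with $|m|$ and attains its minimum at some point $z_0$. Its Hessian there, $\xi\mapsto\sum_k\langle\xi,v_k\rangle^2z_0^{v_k}$, is positive definite.

By (H2) and (2),

$$
\partial_iW=G_i-G'_i,\qquad \partial_j\partial_iW=P_{ij}+Q_{ji}.
$$

The first identity shows that $P(z_0)=Q(z_0)$. The second then shows that $Q_J(z_0)+Q_J(z_0)^{\mathsf T}$ is positive definite, since the $w_j$ with $j\in J$ are independent. Therefore the real matrix $Q_J(z_0)$ is invertible.

**Step 2: the map.** By (2), row $i$ of $Q$ depends linearly on $w_i$. So every row of $Q$ is a linear combination of the rows indexed by $J$. Wherever $\det Q_J(z)\neq0$, the system

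$$
Q(z)\,x=0,\qquad x_i=1\quad(i\notin J) \tag{4}
$$

therefore has a unique solution $x(z)$, which is rational in $z$ by Cramer's rule. Since $Q(z_0)\mathbf 1=P(z_0)\mathbf 1=0$, we have $x(z_0)=\mathbf 1$.

Let $U\subset T$ be the Zariski open set where $\det Q_J$ and all the $x_i(z)$ are nonzero. It contains $z_0$. Define

$$
\varphi(z)=x(z)\cdot z\qquad(z\in U).
$$

By (3), $\varphi^*G_i=G'_i$ for all $i$. Summing over $i$ gives $\varphi^*W=W$. Combining $\varphi^*G_i=G'_i$ with (1), and writing $X=\operatorname{diag}(x_i(z))$, we get

$$
P(\varphi(z))=X^{-1}Q(z)X,\qquad\text{and hence}\qquad \varphi^*\det P_J=\det Q_J. \tag{5}
$$

**Step 3: the inverse.** Let $z\in U$, $x=x(z)$ and $\zeta=\varphi(z)$. By (5), $P_J(\zeta)$ is invertible and

$$
x^{\mathsf T}P(\zeta)=\mathbf 1^{\mathsf T}Q(z)X=0 .
$$

Since $x_i=1$ for $i\notin J$, Cramer's rule recovers $x$ as a rational function of $\zeta$. It therefore recovers $z=x^{-1}\cdot\zeta$ too. Thus $\varphi$ is injective on $U$, hence dominant, and it has a rational inverse.

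**Step 4: the volume form.** Let $u_1,\dots,u_{n-r}$ be a basis of

$$
N_0=\{u\in N:\langle w_i,u\rangle=0\text{ for all }i\},
$$

and put $\eta=\bigwedge_s d\log z^{u_s}$. The action fixes each $z^{u_s}$, so $\varphi^*\eta=\eta$. There is a constant $\kappa\ne0$ such that, for any functions $(f_i)_{i\in J}$,

$$
\Big(\bigwedge_{i\in J}df_i\Big)\wedge\eta=\kappa\,\det(\partial_jf_i)_{i,j\in J}\;\omega .
$$

To see this, extend $(w_j)_{j\in J}$ to a basis of $M_{\mathbb R}$ and evaluate both sides on the corresponding invariant vector fields. The determinant on the left is block triangular because $\partial_jz^{u_s}=0$, and the block belonging to $\eta$ is constant and invertible.

By (2), it follows that

$$
\Big(\bigwedge_{i\in J}dG_i\Big)\wedge\eta=\kappa\det P_J\;\omega,\qquad
\Big(\bigwedge_{i\in J}dG'_i\Big)\wedge\eta=(-1)^r\kappa\det Q_J\;\omega .
$$

The map $\varphi$ pulls the first form back to the second. By (5) the determinants cancel, leaving $\varphi^*\omega=(-1)^r\omega$. $\qquad\blacksquare$

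## 3. The map and its sign

**Examples.** If $c=r=1$, the solution of (4) is $x=(a_{12}/a_{21},1)$, taking $J=\{1\}$. So

$$
\varphi^*z^v=z^v\,(a_{21}/a_{12})^{\langle w_1,v\rangle}.
$$

If $c=r=2$, then $x$ is proportional to $(\tau_1,\tau_2,\tau_3)$, where $\tau_i=a_{ij}a_{ik}+a_{ij}a_{jk}+a_{ik}a_{kj}$ for $\{i,j,k\}=\{1,2,3\}$. So $\varphi^*z^v=z^v\prod_i\tau_i^{-\langle w_i,v\rangle}$.

**Proposition 2.** *The map $\varphi$ is the only rational map $\psi\colon T\dashrightarrow T$ with $\psi^*G_i=G'_i$ for all $i\in I$ and $\psi^*z^u=z^u$ for all $u\in N_0$.*

*Proof.* The points $x\cdot 1$, with $x_i=1$ for $i\notin J$, form a subtorus of $T$. The characters that are trivial on this subtorus are exactly the $z^u$ with $u\in N_0$. So for general $z$ the point $\psi(z)z^{-1}$ lies in it, which means that $\psi(z)=x\cdot z$ for such an $x$. By (3), $x$ solves (4), so $x=x(z)$. $\square$

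In particular, $\varphi$ does not depend on $J$. Prince's map is a composite of mutations with weights $\pm w_i$ and lattice reflections in the hyperplanes $w_i^\perp$. All of these fix $z^u$ for $u\in N_0$, so **Prince's map equals $\varphi$**. It is thus a null-vector map of the kind used by Li and Clarke. Its sign comes from the reflections, each of which reverses $\omega$.

**The sign cannot always be removed.** Take $Y=\mathbb P^1$ and $L_1=\mathcal O(1)$. Then $L_1$ is nef and $-K_Y-L_1$ is ample, so the hypotheses of [P] hold. The two nef partitions give $G_1=z$ and $G'_1=z^{-1}$. The condition $\varphi^*G_1=G'_1$ forces $\varphi(z)=z^{-1}$, and then $\varphi^*\omega=-\omega$.

**It can often be removed.** Suppose that some part $S_i$ contains indices $k\neq l$ with $D_k\sim D_l$. This holds, for example, for every positive-dimensional complete intersection in projective space. Then some $m\in M$ takes the value $1$ on $v_k$, the value $-1$ on $v_l$, and the value $0$ on the other rays. The reflection $v\mapsto v-\langle m,v\rangle(v_k-v_l)$ exchanges $v_k$ and $v_l$ and fixes the other rays. It induces an automorphism $s$ of $T$ that preserves all the functions $G_j$ and reverses $\omega$. So one of $\varphi$ and $s\circ\varphi$ satisfies the identities of Theorem 1 with sign $+1$.

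## 4. Supplement: factorization into mutations

A *mutation* [ACGK] is a birational map $z^v\mapsto z^vF^{-\langle w,v\rangle}$, where $w\in M$ and $0\ne F\in\mathbb C[w^\perp]$. Prince's proof also exhibits the map as a composite of mutations and lattice reflections, although this is not part of his theorem.

We recover this by a short induction. It uses elementary maps of the same kind as Prince's, but one elimination step replaces the description of all their terms. The step is modelled on state reduction for Markov chains [GTH].

**Proposition 3.** *The map $\varphi$ is a composite of mutations and lattice reflections.*

*Proof.* Consider any square matrix $A=(a_{ij})_{i,j\in I}$ of Laurent polynomials with nonnegative coefficients, together with vectors $w_i\in M$. Give $z^v$ the degree $(\langle w_l,v\rangle)_{l\in I}\in\mathbb Z^I$, and let $e_i$ be the standard basis of $\mathbb Z^I$. Draw an arrow $i\to j$ when $a_{ij}\ne0$. Call these data *admissible* if:

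* **(a)** each $a_{ij}$ is homogeneous of degree $e_i-e_j$;
* **(b)** whenever there is a path from $i$ to $j$, there is a path from $j$ to $i$.

The data of §2 are admissible. Condition (a) follows from (H2). For (b), let $E$ be the set of vertices reachable from $j$, including $j$ itself. No arrow leaves $E$, so $\sum_{l\in E}w_l$ is nonpositive on every $v_k$. By (H1) it is zero, so no arrow enters $E$ either. Hence any path ending at $j$ starts in $E$.

We claim that for all admissible data, some composite $\psi$ of mutations and reflections fixes the monomials of degree zero and pulls each row sum $G_i$ back to the column sum $G'_i$. By Proposition 2, this suffices. We use induction on $|I|$.

If $A$ is diagonal, take the identity. Otherwise choose $p\ne q$ with $a_{pq}\neq0$, and a monomial $t=z^v$ that occurs in $a_{pq}$. Put

$$
\rho=\sum_{j\ne p}a_{pj},\qquad \sigma=\sum_{i\ne p}a_{ip}.
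$$

Both are nonzero, by (b) and nonnegativity. By (a), $\mathbb C[N]=\mathbb C[w_p^\perp][t^{\pm1}]$, and both $\rho/t$ and $\sigma t$ lie in $\mathbb C[w_p^\perp]$. Define birational maps $\alpha$ and $\beta$ that fix $\mathbb C[w_p^\perp]$ by

$$
\alpha^*t=t\,(\rho/t)^{-1},\qquad \beta^*t=t^{-1}(\sigma t).
$$

Then $\alpha$ is a mutation, and $\beta$ is a mutation composed with the reflection $t\mapsto t^{-1}$. For $i,j\neq p$, both maps fix $a_{ij}$ and $a_{pp}$, while

$$
\alpha^*a_{pj}=a_{pj}\frac t\rho,\qquad \alpha^*a_{ip}=a_{ip}\frac\rho t,\qquad
\beta^*a_{pj}=a_{pj}\frac\sigma t,\qquad \beta^*a_{ip}=a_{ip}\frac t\sigma .
$$

Set $b_{ij}=a_{ij}+a_{ip}a_{pj}/t$ for $i,j\ne p$. For such $i$ and $j$ we obtain

$$
\alpha^*G_i=\sum_{l\ne p}b_{il},\qquad \beta^*G'_j=\sum_{l\ne p}b_{lj},\qquad \alpha^*G_p=a_{pp}+t=\beta^*G'_p. \tag{6}
$$

Now replace $w_q$ by $w_q+w_p$ and discard $w_p$. On degrees this identifies $e_p$ with $e_q$. So $t$ and $a_{pp}$ have degree zero, and $B=(b_{ij})$ satisfies (a). The arrows of $B$ are the arrows of $A$ that avoid $p$, together with the shortcuts of the paths $i\to p\to j$. So $B$ also satisfies (b).

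Induction gives a map $\psi_B$ for $B$, and it fixes $a_{pp}+t$. By (6), $\psi_B^*\alpha^*G_i=\beta^*G'_i$ for every $i\in I$. The maps $\alpha$, $\beta$ and $\psi_B$ all fix the monomials of degree zero for the original grading. Hence $\psi=\alpha\circ\psi_B\circ\beta^{-1}$ proves the claim. $\square$
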